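\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand*\dif{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of strong traces]{A short proof of the strong trace theorem for $2\times2$ hyperbolic systems}
\author{Claude}
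\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Talamini's theorem that bounded finite entropy solutions of strictly hyperbolic, genuinely nonlinear $2\times2$ systems have strong traces on Lipschitz curves. The underlying half-space Liouville theorem is derived from one integration by parts, applied to an exponentially weighted mass. The proof needs no kinetic formulation and no Lagrangian representation. Since it works for Young measures, it does not need DiPerna's compactness theorem either.
\end{abstract}

\maketitle

\section{Introduction}

We consider bounded solutions of a system of two conservation laws
\begin{equation}\label{eq:system}
\partial_t u+\partial_x f(u)=0\qquad\text{in }\mc D'(\Omega),
\end{equation}
where $\Omega\subset(0,+\infty)\times\R$ is open, $u$ takes values in a set $\mc U\subset\R^2$, and $f:\mc U\to\R^2$ is of class $C^2$. The question is whether $u$ has one-sided limits, in a strong topology, along a Lipschitz curve $x=\gamma(t)$.

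Such limits give a meaning to boundary conditions and to jump relations for the solutions built by compensated compactness \cite{Tar79,DiP83}, for which no $BV$ bound is known. A trace property stronger than those studied here is also a hypothesis of the weak-$BV$ uniqueness theory \cite{CKV22}; see \cite{Kru26} for what can happen without it.

For scalar equations, strong traces were obtained by Vasseur \cite{Vas01}, and for general fluxes in \cite{KV07,Pan07}. Golding \cite{Gol23} treated isentropic gas dynamics with adiabatic exponent $3$. General genuinely nonlinear $2\times2$ systems were settled by Talamini \cite{Tal26}, building on the Liouville theorem in the whole plane of Ancona, Marconi and Talamini \cite{AMT25}. His proof, the only one we know, blows up the solution at a point of the curve and extracts a strong limit by DiPerna's theorem. It then represents the discontinuous entropies of \cite{PT00} as superpositions of characteristics, determines which characteristics can reach the boundary, and computes balances in the regions that they enclose.

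In this paper we prove the same trace theorems without characteristics and without strong compactness. In a weak blow-up limit, each entropy pair gives the rotated gradient of a Lipschitz function $H$ on the half-plane $\{y>0\}$. On the boundary $H$ is linear, with slope prescribed by the weak normal trace. For two such functions $H,K$ we differentiate
\[
E(t)=\int_0^\infty \beta\, e^{-H}\,\partial_yH\dif y ,
\]
where $\beta$ is a bounded function of $K$. Suppose that a Riemann invariant is not constant. One choice of $\beta$ shows that some entropies supported near its maximum have nonzero normal trace, and likewise near its minimum. A second choice shows that these two facts are incompatible.

Several ingredients come from earlier work. The blow-up method is that of \cite{Vas01}. From \cite{Tal26} we take the reduction to a half-space Liouville theorem, the potentials $H$, and the plan of Section \ref{sec:L1}. The comparison of speeds near the extreme values of a Riemann invariant is the central idea of \cite{AMT25,Tal26}. Entropies supported on one side of a line, and the use of Tartar's relation for two of them with disjoint supports, go back to Serre \cite{Ser86}. The quantity $E$ is a nonlinear variant of Varadhan's interaction functional $\int K\,\partial_yH\dif y$, for which see \cite{GP13}. What we add is Lemma \ref{lem:key} and the resulting proof of Theorem \ref{thm:liouville}. No result of \cite{AMT25,Tal26} is used.

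\subsection{General setting}
Our hypotheses are those of \cite{Tal26}. The matrix $Df$ has real eigenvalues $\lambda_1<\lambda_2$ at every point of $\mc U$. There are Riemann invariants $w,z$, whose gradients are left eigenvectors for $\lambda_1,\lambda_2$ respectively, and $(w,z)$ is a smooth diffeomorphism of $\mc U$ onto a rectangle $[\ul w,\ol w]\times[\ul z,\ol z]$. We identify $\mc U$ with this rectangle. Then $\partial_w$ and $\partial_z$ are derivatives along right eigenvectors, and genuine nonlinearity reads
\begin{equation}\label{eq:gnl}
\partial_w\lambda_1>0,\qquad \partial_z\lambda_2>0\qquad\text{in }\mc U.
\end{equation}
These hypotheses are in force throughout. An \emph{entropy pair} $(\eta,q)$ is a solution of $\nabla q=\nabla\eta\,Df$, that is, of
\begin{equation}\label{eq:pair}
q_w=\lambda_1\eta_w,\qquad q_z=\lambda_2\eta_z .
\end{equation}

\begin{defi}
A weak solution $u:\Omega\to\mc U$ of \eqref{eq:system} is a \emph{finite entropy solution} if
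\[
\mu_\eta:=\partial_t\eta(u)+\partial_xq(u)
\]
is a locally finite measure in $\Omega$ for every $C^2$ entropy pair. It is an \emph{entropy solution} if $\mu_\eta\le0$ whenever $\nabla_u^2\eta\ge0$.
\end{defi}

Let $\gamma:[0,T]\to\R$ be Lipschitz, with $(t,\gamma(t))\in\Omega$ for $0<t<T$. We extend $u$ outside $\Omega$ by a constant in $\mc U$, and we write $B_r^\pm(t)$ for the part of the disc $B_r(t,\gamma(t))$ where $\pm(x-\gamma(s))>0$, the coordinates being $(s,x)$.

\begin{defi}
Two Borel functions $u^\pm:[0,T]\to\mc U$ are \emph{pointwise traces} of $u$ on $\gamma$ if
\begin{equation}\label{eq:ptrace}
\lim_{r\to0^+}\frac1{r^2}\iint_{B_r^\pm(t)}|u(s,x)-u^\pm(t)|\dif x\dif s=0\qquad\text{for a.e. }t\in(0,T).
\end{equation}
They are \emph{$L^1$ traces} if
\begin{equation}\label{eq:Ltrace}
\lim_{\delta\to0^+}\ \esssup_{0<y<\delta}\int_0^T|u(t,\gamma(t)\pm y)-u^\pm(t)|\dif t=0 .
\end{equation}
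\end{defi}

The three statements below are Theorems 1.6 and 1.8--1.10 of \cite{Tal26}.

\begin{thm}\label{thm:main}
Every finite entropy solution $u:\Omega\to\mc U$ has pointwise traces on every Lipschitz curve.
\end{thm}

\begin{thm}\label{thm:L1}
If in addition
\begin{equation}\label{eq:unif}
\max_{\mc U}\lambda_1<\min_{\mc U}\lambda_2,
\end{equation}
then the pointwise traces are also $L^1$ traces.
\end{thm}

\begin{coro}
If the system has a uniformly convex entropy $\eta_*$, then both theorems hold for entropy solutions.
\end{coro}

Indeed, for any $C^2$ entropy $\eta$ and large $M$, the distribution $\mu_\eta=\mu_{\eta+M\eta_*}-M\mu_{\eta_*}$ is a difference of nonpositive distributions, and hence a measure.

It is enough to study $u^+$. The reflection $x\mapsto-x$ replaces $f$ by $-f$, the eigenvalues by $-\lambda_2<-\lambda_1$ and the Riemann invariants by $(-z,-w)$, and so preserves all the hypotheses.

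\subsection{Structure of the paper}
Section \ref{sec:entropies} lists the classical facts that we use and constructs a countable family of entropies. Section \ref{sec:traces} describes the blow-ups. Section \ref{sec:key} contains the computation with $E$. In Section \ref{sec:liouville} we deduce the Liouville theorem and Theorem \ref{thm:main}. Theorem \ref{thm:L1} is proved in Section \ref{sec:L1}.

\section{Preliminaries and one-sided entropies}\label{sec:entropies}

Besides standard real analysis, we use three classical facts.

\begin{itemize}
\item[(F1)] \emph{Young measures} \cite{Tar79,Eva90}. Let $O\subset\R^d$ be open. Every sequence of measurable maps $v_j:O\to\mc U$ has a subsequence that generates a measurable family $(\nu_p)_{p\in O}$ of probability measures on $\mc U$. This means that $g(v_j)\to\int g\dif\nu_p$ weakly$^*$ in $L^\infty(O)$ for all $g\in C(\mc U)$. If $\nu_p=\delta_{v(p)}$ a.e., then the subsequence converges to $v$ in $L^1$ of every bounded subset of $O$.

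\item[(F2)] \emph{The div--curl lemma, combined with Murat's lemma} \cite{Tar79,Mur81,Eva90}. Let $O\subset\R^2$ be open, and let $X_j\to X$ and $Y_j\to Y$ weakly$^*$ in $L^\infty(O;\R^2)$. If $\operatorname{div}X_j$ and $\operatorname{div}Y_j$ are measures with locally equibounded total variation, then $\det(X_j,Y_j)\to\det(X,Y)$ in $\mc D'(O)$.

\item[(F3)] \emph{The linear Goursat problem} \cite[Section 9.3]{Ser00}. If $A,B$ are smooth on a closed rectangle, then $\theta_{wz}=A\theta_w+B\theta_z$ has a smooth solution with any prescribed smooth values on one horizontal and one vertical section of the rectangle, provided that these values agree at the common point.
\end{itemize}

For a $C^2$ function $\eta$, the compatibility condition $(\lambda_1\eta_w)_z=(\lambda_2\eta_z)_w$ of \eqref{eq:pair} is
\begin{equation}\label{eq:wave}
\eta_{wz}=A\eta_w+B\eta_z,\qquad A=\frac{\partial_z\lambda_1}{\lambda_2-\lambda_1},\quad B=\frac{\partial_w\lambda_2}{\lambda_1-\lambda_2}.
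\end{equation}
The coefficients are smooth even though $f$ is only $C^2$. In fact, the components of the smooth map $(w,z)\mapsto u$ are entropies, so $u_{wz}=Au_w+Bu_z$, and $u_w,u_z$ are linearly independent.

\begin{lemma}\label{lem:entropies}
There is $\rho>0$ with the following property. For every $\xi\in(\ul w,\ol w)$ there are $C^2$ entropy pairs $(\eta^\pm_\xi,q^\pm_\xi)$ that vanish on $\{\pm(w-\xi)\le0\}$ and satisfy
\begin{equation}\label{eq:positive}
\pm\,\partial_w\eta_\xi^\pm>0\qquad\text{on }\{0<\pm(w-\xi)<\rho\}.
\end{equation}
\end{lemma}

\begin{proof}
By (F3), there is a smooth solution $\theta$ of \eqref{eq:wave} with $\theta(\xi,z)=0$ and $\theta(w,\ul z)=(w-\xi)^3$. Let $M$ be the maximum of $|\theta_w|$ on the strip $\{|w-\xi|\le h\}$. Below, $C$ and $C'$ do not depend on $\xi$ or $h$.

Read \eqref{eq:wave} as a linear ODE for $\theta_z$ in the variable $w$, with zero datum at $w=\xi$. This gives $|\theta_z|\le C'hM$ in the strip. Next, read it as a linear ODE for $\theta_w$ in the variable $z$. This gives, in the strip,
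\[
|\theta_w-3(w-\xi)^2g|\le ChM,\qquad g(w,z):=\exp\int_{\ul z}^zA(w,s)\dif s .
\]
If $Ch\le1/2$, it follows that $M\le6h^2\max g$. Taking $h=|w-\xi|$ we obtain
\[
\theta_w=3(w-\xi)^2g+O(|w-\xi|^3),
\]
uniformly in $\xi$. Hence $\theta_w>0$ for $0<|w-\xi|<\rho$, with $\rho$ independent of $\xi$, and $\theta$ vanishes on $\{w=\xi\}$ together with its first and second derivatives.

Therefore $\eta_\xi^\pm:=\pm\theta\,\mathbf 1_{\{\pm(w-\xi)>0\}}$ are $C^2$ solutions of \eqref{eq:wave} that satisfy \eqref{eq:positive}. By the compatibility condition, the functions $q_\xi^\pm:=\int_\xi^w\lambda_1\partial_w\eta_\xi^\pm\dif s$ satisfy \eqref{eq:pair}. They are $C^2$ because $\lambda_1,\lambda_2\in C^1$.
\end{proof}

By construction, for every $\sigma\in\R$,
\begin{equation}\label{eq:flux}
(q_\xi^\pm-\sigma\eta_\xi^\pm)(w,z)=\int_\xi^w\big(\lambda_1(s,z)-\sigma\big)\,\partial_w\eta^\pm_\xi(s,z)\dif s .
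\end{equation}
Thus, on the set in \eqref{eq:positive}, $\eta_\xi^\pm$ is positive and $q^\pm_\xi/\eta^\pm_\xi$ is an average, with positive weight, of $\lambda_1(\cdot,z)$ between $\xi$ and $w$. In particular,
\begin{equation}\label{eq:speed}
\eta_\xi^\pm>0,\qquad |q_\xi^\pm|\le\eta_\xi^\pm\max_{\mc U}|\lambda_1|\qquad\text{on }\{0<\pm(w-\xi)<\rho\}.
\end{equation}
We denote a pair by its entropy, and we set $[\eta_1,\eta_2]:=\eta_1q_2-\eta_2q_1$.

\begin{lemma}\label{lem:bracket}
Let $\ul w\le a<\xi<b\le\ol w$.
\begin{enumerate}
\item If $b-\xi<\rho$, there is $c>0$ such that $[\eta_\xi^+,\eta_{\xi'}^+]\ge c\,\eta^+_{\xi'}$ on $\{w\le b\}$, for all $\xi'\in(\xi,b)$ close enough to $b$.
\item If $\xi-a<\rho$, there is $c>0$ such that $[\eta_\xi^-,\eta_{\xi'}^-]\le -c\,\eta^-_{\xi'}$ on $\{w\ge a\}$, for all $\xi'\in(a,\xi)$ close enough to $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
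In (1) both sides vanish for $w\le\xi'$. For $\xi'<w\le b$, \eqref{eq:flux} and \eqref{eq:gnl} give $q^+_{\xi'}\ge\lambda_1(\xi',z)\eta^+_{\xi'}$. Hence
\[
[\eta_\xi^+,\eta_{\xi'}^+]\ge\eta_{\xi'}^+\,\big(\lambda_1(\xi',z)\,\eta_\xi^+(w,z)-q_\xi^+(w,z)\big).
\]
As $\xi'\to b$, the last factor tends to $(\lambda_1\eta_\xi^+-q_\xi^+)(b,z)$, uniformly in $w\in(\xi',b]$ and in $z$. This limit is continuous in $z$, and it is positive by \eqref{eq:flux} and \eqref{eq:gnl}. This proves (1). In (2) we have $q^-_{\xi'}\le\lambda_1(\xi',z)\eta^-_{\xi'}$ for $a\le w<\xi'$, the displayed inequality is reversed, and the limit $(\lambda_1\eta_\xi^--q_\xi^-)(a,z)$ is negative.
\end{proof}

The same construction applies with $(w,\lambda_1)$ and $(z,\lambda_2)$ exchanged. Let $\mc E$ be the countable family that consists of the pairs $(\eta_\xi^\pm,q_\xi^\pm)$ with $\xi$ rational and of their analogues for $z$. No other entropies are needed.

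\section{Normal traces and blow-ups}\label{sec:traces}

Let $u$ be a finite entropy solution. Fix an open interval $I\Subset(0,T)$, and take $\delta>0$ such that $(t,\gamma(t)+y)\in\Omega$ for $t\in\ol I$ and $0\le y\le\delta$. On $D:=I\times(0,\delta)$ we put
\[
v(t,y):=u(t,\gamma(t)+y),\qquad Q_\eta:=q(v)-\dot\gamma(t)\,\eta(v)\qquad(\eta\in\mc E).
\]
Testing $\mu_\eta$ with the Lipschitz functions $\varphi(t,x-\gamma(t))$, $\varphi\in C^1_c(D)$, we see that
\begin{equation}\label{eq:flat}
m_\eta:=\partial_t\eta(v)+\partial_yQ_\eta
\end{equation}
is a finite measure on the open set $D$. The next statement is the usual weak normal trace \cite{CF99}.

\begin{prop}\label{prop:normal}
There are a null set $N\subset(0,\delta)$ and functions $\Phi_\eta\in L^\infty(I)$, $\eta\in\mc E$, such that $Q_\eta(\cdot,y)\to\Phi_\eta$ weakly$^*$ as $y\to0^+$ with $y\notin N$. Moreover, for all $\varphi\in C_c^1(I\times[0,\delta))$,
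\begin{equation}\label{eq:green}
\iint_D\big(\eta(v)\varphi_t+Q_\eta\varphi_y\big)\dif y\dif t+\int_I\Phi_\eta(t)\varphi(t,0)\dif t=-\int_D\varphi\dif m_\eta .
\end{equation}
\end{prop}

\begin{proof}
Let $\psi\in C_c^1(I)$. By \eqref{eq:flat}, the derivative of $y\mapsto\int_IQ_\eta(t,y)\psi(t)\dif t$ is a finite measure on $(0,\delta)$. So this function has a limit at $0^+$ outside a null set. Since $Q_\eta$ is bounded, letting $\psi$ range over a countable set dense in $L^1(I)$ gives $N$ and $\Phi_\eta$. To obtain \eqref{eq:green}, test \eqref{eq:flat} with $\varphi\,\min\{1,(y/\varepsilon-1)_+\}$ and let $\varepsilon\to0$.
\end{proof}

\subsection{Blow-ups}
Let $\Pi:=\R\times(0,+\infty)$, and write $\{K,H\}:=K_tH_y-K_yH_t$ for the Jacobian of two Lipschitz functions. Given a Young measure $\nu$ on $\Pi$, we set $\av g(t,y):=\int g\dif\nu_{t,y}$.

\begin{defi}\label{def:class}
Let $\sigma\in\R$, and let $\Phi=(\Phi_\eta)_{\eta\in\mc E}$ be a family of real numbers. We denote by $\mc N(\sigma,\Phi)$ the set of Young measures $\nu$ on $\Pi$ for which there are Lipschitz functions $H_\eta:\ol\Pi\to\R$, $\eta\in\mc E$, with
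\begin{gather}
\partial_yH_\eta=\av\eta,\qquad\partial_tH_\eta=-\av{q-\sigma\eta}\quad\text{a.e.},\qquad H_\eta(t,0)=-\Phi_\eta\,t,\label{eq:potential}\\
\{H_{\eta_1},H_{\eta_2}\}=\av{[\eta_1,\eta_2]}\quad\text{a.e., for all }\eta_1,\eta_2\in\mc E.\label{eq:tartar}
\end{gather}
\end{defi}

Identity \eqref{eq:tartar} is Tartar's commutation relation. For $t_0\in I$ we consider the rescalings $v_r(t,y):=v(t_0+rt,ry)$, whose domains exhaust $\Pi$ as $r\to0^+$.

\begin{prop}\label{prop:blowup}
For a.e.\ $t_0\in I$, every Young measure generated by a sequence $v_{r_j}$ with $r_j\to0^+$ belongs to $\mc N(\dot\gamma(t_0),\Phi(t_0))$.
\end{prop}

\begin{proof}
\textbf{1.} For a.e.\ $t_0$ we have
\begin{equation}\label{eq:density}
\lim_{r\to0^+}\frac1{2r}\,|m_\eta|\big((t_0-r,t_0+r)\times(0,r)\big)=0 .
\end{equation}
Indeed, for each $n$, the upper limit is bounded a.e.\ by the Lebesgue density of the measure $J\mapsto|m_\eta|(J\times(0,1/n))$ on $I$. The integral of this density is at most $|m_\eta|(I\times(0,1/n))$, which tends to $0$.

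Fix $t_0$ such that, for all $\eta\in\mc E$, \eqref{eq:density} holds and $t_0$ is a Lebesgue point of $\dot\gamma$ and of $\Phi_\eta$. Put $\sigma:=\dot\gamma(t_0)$, and let $v_{r_j}$ generate $\nu$.

\textbf{2.} The bounded fields $X_\eta^r:=\big(\eta(v_r),\,q(v_r)-\dot\gamma(t_0+rt)\eta(v_r)\big)$ converge weakly$^*$, along $r_j$, to $X_\eta:=(\av\eta,\av{q-\sigma\eta})$. Let $\varphi\in C^1_c(\R^2)$. Use $\varphi((t-t_0)/r,y/r)$ in \eqref{eq:green} and divide by $r$. By \eqref{eq:density} the right-hand side tends to $0$, and so
\[
\iint_\Pi X_\eta\cdot\nabla\varphi\dif y\dif t+\Phi_\eta(t_0)\int_\R\varphi(t,0)\dif t=0 .
\]
This says that $X_\eta$, extended by the constant $(0,\Phi_\eta(t_0))$ for $y<0$, is divergence free in $\R^2$. It therefore equals $(\partial_yH_\eta,-\partial_tH_\eta)$ for a Lipschitz function $H_\eta$. Normalizing by $H_\eta(0,0)=0$, we get $H_\eta=-\Phi_\eta(t_0)\,t$ for $y\le0$. This proves \eqref{eq:potential}.

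\textbf{3.} By \eqref{eq:density}, the total variation of $\operatorname{div}X^r_\eta$ tends to $0$ on bounded subsets of $\Pi$. Moreover,
\[
\det(X^r_{\eta_1},X^r_{\eta_2})=[\eta_1,\eta_2](v_r),\qquad\det(X_{\eta_1},X_{\eta_2})=\{H_{\eta_1},H_{\eta_2}\}.
\]
Hence (F2) gives \eqref{eq:tartar}.
\end{proof}

\section{A weighted mass identity}\label{sec:key}

The following lemma is independent of the system. It takes the place of the analysis of characteristics.

\begin{lemma}\label{lem:key}
Let $H,K:\ol\Pi\to\R$ be Lipschitz. Assume that, for some $L>0$ and $\Phi\in\R$,
\[
|H_t|\le LH_y\quad\text{a.e.},\qquad H(t,0)=-\Phi t,\qquad K(t,0)=0 .
\]
\begin{enumerate}
\item Let $\Phi=0$, $K\ge0$ and $c>0$. If $\{K,H\}\ge cH_y$ a.e., or if $\{K,H\}\le-cH_y$ a.e., then $H_y=0$ a.e.
\item Let $\Phi\ne0$. If $\{K,H\}=0$ a.e., then $\nabla K=0$ a.e.\ on $\{H_y>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
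Put $G:=-e^{-H}$, so that $G_y=e^{-H}H_y\ge0$. Let $\beta:\ol\Pi\to[0,1]$ be a Lipschitz function with $\Phi\,\beta(\cdot,0)\equiv0$, and define
\begin{equation}\label{eq:E}
E(t):=\int_0^\infty\beta\,G_y\dif y .\qquad\text{Then}\qquad 0\le E(t)\le\int_0^\infty G_y\dif y\le e^{\Phi t}.
\end{equation}
Green's formula on the rectangle $(t_1,t_2)\times(0,Y)$ reads
\[
\int_{t_1}^{t_2}\!\!\int_0^Y\{\beta,G\}\dif y\dif t=\int_0^Y\big[\beta G_y\big]_{t=t_1}^{t=t_2}\dif y-\int_{t_1}^{t_2}\big[\beta G_t\big]_{y=0}^{y=Y}\dif t .
\]
It holds for Lipschitz functions, as one sees by extending and mollifying $G$. The term at $y=0$ vanishes because $\Phi\,\beta(\cdot,0)\equiv0$. By \eqref{eq:E} and $|G_t|\le LG_y$, the gradient of $G$ is integrable on $(t_1,t_2)\times(0,\infty)$. So the term at $y=Y$ tends to $0$ along some sequence $Y\to\infty$. We conclude that $E$ is locally absolutely continuous and that
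\begin{equation}\label{eq:Eprime}
E'(t)=\int_0^\infty e^{-H}\{\beta,H\}\dif y\qquad\text{for a.e. }t .
\end{equation}

(1) After replacing $t$ by $-t$ if necessary, we may assume that $\{K,H\}\ge cH_y$. Take $\beta=e^{-K}$. Then $\{\beta,H\}\le-c\beta H_y$, and \eqref{eq:Eprime} gives $E'\le-cE$. By \eqref{eq:E},
\[
E(t)\le e^{-c(t-s)}E(s)\le e^{-c(t-s)}\qquad\text{for all }s<t .
\]
Letting $s\to-\infty$ we find $E\equiv0$. Hence $H_y=0$ a.e.

(2) Take $\beta=1-e^{-K^2}$. Then $\{\beta,H\}=0$, so $E$ is constant. Since $\Phi\neq0$, the bound \eqref{eq:E} forces $E\equiv0$. Thus $K=0$ a.e.\ on $\{H_y>0\}$. It remains to recall that the gradient of a Lipschitz function vanishes a.e.\ on its zero set.
\end{proof}

\section{Half-space Liouville theorem}\label{sec:liouville}

\begin{thm}\label{thm:liouville}
If $\mc N(\sigma,\Phi)$ is not empty, then its only element is a constant Dirac mass $\nu_{t,y}=\delta_{\bar u}$, and $\Phi_\eta=(q-\sigma\eta)(\bar u)$ for all $\eta\in\mc E$.
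\end{thm}

\begin{proof}
Let $[a,b]$ be the smallest closed interval such that, for \emph{every} $\nu\in\mc N(\sigma,\Phi)$, the measure $\nu_{t,y}$ is concentrated on $\{a\le w\le b\}$ for a.e.\ $(t,y)$. We suppose that $a<b$ and look for a contradiction. All the parameters $\xi$ below are rational numbers in $(a,b)$.

Let $\eta=\eta_\xi^+$ with $b-\xi<\rho$, or $\eta=\eta_\xi^-$ with $\xi-a<\rho$. By \eqref{eq:speed} and \eqref{eq:potential}, for every $\nu\in\mc N(\sigma,\Phi)$,
\begin{equation}\label{eq:cone}
|\partial_tH_\eta|\le L\,\partial_yH_\eta\quad\text{a.e.},\qquad L:=|\sigma|+\max_{\mc U}|\lambda_1| .
\end{equation}

\textbf{1.} \emph{We have $\Phi_{\eta_\xi^+}\ne0$ for some $\xi$ arbitrarily close to $b$, and $\Phi_{\eta_\xi^-}\ne0$ for some $\xi$ arbitrarily close to $a$.}

Suppose that the first assertion fails. By Lemma \ref{lem:bracket}(1) we can choose $\xi<\xi'$ in $(b-\rho,b)$ such that $\eta_1:=\eta_\xi^+$ and $\eta_2:=\eta_{\xi'}^+$ satisfy
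\[
\Phi_{\eta_1}=\Phi_{\eta_2}=0,\qquad[\eta_1,\eta_2]\ge c\,\eta_2\quad\text{on }\{w\le b\}.
\]
Take any $\nu\in\mc N(\sigma,\Phi)$, and set $K:=H_{\eta_1}$, $H:=H_{\eta_2}$. Both functions vanish at $y=0$ and satisfy \eqref{eq:cone}; in particular $K\ge0$. By \eqref{eq:tartar}, $\{K,H\}\ge cH_y$. Lemma \ref{lem:key}(1) now gives $\av{\eta_2}=0$ a.e. Since $\eta_2>0$ on $\{\xi'<w\le b\}$, the measure $\nu_{t,y}$ is concentrated on $\{w\le\xi'\}$ for a.e.\ $(t,y)$. As $\xi'$ does not depend on $\nu$, this contradicts the choice of $b$. The second assertion follows in the same way from Lemma \ref{lem:bracket}(2).

\textbf{2.} \emph{The two assertions are incompatible.}

Fix $\xi_0$ with $b-\xi_0<\rho$. By Step 1 and Lemma \ref{lem:bracket}(1), there are $\wt\xi<\xi_0<\xi$ such that $\wt\eta:=\eta^-_{\wt\xi}$, $\eta_0:=\eta_{\xi_0}^+$ and $\eta:=\eta^+_\xi$ satisfy
\[
\Phi_{\wt\eta}\ne0,\qquad\Phi_\eta\ne0,\qquad[\eta_0,\eta]\ge c\,\eta\quad\text{on }\{w\le b\}.
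\]
Take $\nu\in\mc N(\sigma,\Phi)$, and let $\wt H,H_0,H$ be the corresponding potentials. The pair $\wt\eta$ vanishes for $w\ge\wt\xi$, and the other two pairs vanish for $w\le\xi_0$. Hence \eqref{eq:tartar} gives
\begin{equation}\label{eq:three}
\{\wt H,H\}=0,\qquad\{H_0,\wt H\}=0,\qquad\{H_0,H\}\ge cH_y\qquad\text{a.e.}
\end{equation}
Put $\kappa:=\Phi_{\wt\eta}/\Phi_\eta\ne0$ and $K:=\wt H-\kappa H$. Then $K(t,0)=0$ and $\{K,H\}=0$. By Lemma \ref{lem:key}(2), $\nabla\wt H=\kappa\nabla H$ a.e.\ on $\{H_y>0\}$. Almost everywhere on this set we therefore have
\[
0=\{H_0,\wt H\}=\kappa\{H_0,H\},
\]
while $\{H_0,H\}>0$ by \eqref{eq:three}. So $H_y=0$ a.e., and $H$ is constant by \eqref{eq:cone}. This contradicts $H(t,0)=-\Phi_\eta t$ with $\Phi_\eta\neq0$.

\textbf{3.} We have shown that $a=b$, and the same argument applies to $z$. Thus all the elements of $\mc N(\sigma,\Phi)$ coincide with one constant Dirac mass $\delta_{\bar u}$. Each $H_\eta$ is then affine, and \eqref{eq:potential} gives $\Phi_\eta=(q-\sigma\eta)(\bar u)$.
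\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t_0\in I$ be as in Proposition \ref{prop:blowup}. By (F1), every sequence $r_j\to0^+$ has a subsequence along which $v_r$ generates a Young measure. This measure lies in $\mc N(\dot\gamma(t_0),\Phi(t_0))$. By Theorem \ref{thm:liouville} it is a constant Dirac mass $\delta_{u^+(t_0)}$ that does not depend on the sequence. Hence $v_r\to u^+(t_0)$ as $r\to0^+$, in $L^1$ of every bounded subset of $\Pi$.

The map $(s,x)\mapsto(s,x-\gamma(s))$ preserves area and sends $B_r^+(t_0)$ into the rectangle $(t_0-r,t_0+r)\times(0,(1+\operatorname{Lip}\gamma)r)$. This gives \eqref{eq:ptrace} at $t_0$. The function $u^+$ has a Borel representative, because it is the a.e.\ limit of the continuous functions $t_0\mapsto\iint_{(0,1)^2}v_{1/n}\dif y\dif t$. Since \eqref{eq:ptrace} determines $u^+$ and $I\Subset(0,T)$ is arbitrary, the proof is complete.
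\end{proof}

\section{From pointwise traces to \texorpdfstring{$L^1$}{L1} traces}\label{sec:L1}

The last assertion of Theorem \ref{thm:liouville} identifies the normal traces:
\begin{equation}\label{eq:identify}
\Phi_\eta(t)=\big(q-\dot\gamma(t)\eta\big)(u^+(t))\qquad\text{for a.e. }t\in I\text{ and all }\eta\in\mc E .
\end{equation}
Under \eqref{eq:unif}, this identity excludes oscillations along the curves parallel to $\gamma$. The next lemma corresponds to \cite[Lemma 6.2]{Tal26}.

\begin{lemma}\label{lem:dirac}
Assume \eqref{eq:unif}. Let $\sigma\in\R$ and $\bar u=(w_0,z_0)\in\mc U$, and let $\alpha$ be a probability measure on $\mc U$ such that
\[
\int(q-\sigma\eta)\dif\alpha=(q-\sigma\eta)(\bar u)\qquad\text{for all }\eta\in\mc E.
\]
Then $\alpha=\delta_{\bar u}$.
\end{lemma}

\begin{proof}
\textbf{1.} Let $Z\subset[\ul z,\ol z]$ be a closed interval, possibly a point. Suppose that $[\ul w,\ol w]\times Z$ contains $\supp\alpha$ and contains at most one zero of $\lambda_1-\sigma$. We claim that $w=w_0$ on $\supp\alpha$.

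Let $b$ be the maximum of $w$ on $\supp\alpha$, and suppose that $b>w_0$. Choose a rational $\xi\in(w_0,b)$ so close to $b$ that $b-\xi<\rho$ and that $\lambda_1-\sigma$ has no zero in the connected set $(\xi,b)\times Z$. By \eqref{eq:positive} and \eqref{eq:flux}, the function $q_\xi^+-\sigma\eta_\xi^+$ has a constant strict sign on $(\xi,b]\times Z$, which is a set of positive $\alpha$-measure. It vanishes on the rest of $\supp\alpha$ and at $\bar u$. This contradicts the hypothesis, so $w\le w_0$ on $\supp\alpha$. The same argument with $\eta_\xi^-$ gives $w\ge w_0$.

\textbf{2.} By \eqref{eq:unif}, one of the two eigenvalues never takes the value $\sigma$. Say it is $\lambda_1$; the other case is symmetric. Step 1 with $Z=[\ul z,\ol z]$ shows that $\alpha$ is supported on the segment $\{w=w_0\}$. On this segment $\lambda_2-\sigma$ has at most one zero, by \eqref{eq:gnl}. Step 1, with the two families exchanged, then gives $z=z_0$ on $\supp\alpha$.
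\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L1}]
Let $y_j\to0^+$ with $y_j\notin N$. By (F1), a subsequence of $v(\cdot,y_j)$ generates a Young measure $(\alpha_t)_{t\in I}$. By Proposition \ref{prop:normal} and \eqref{eq:identify}, for a.e.\ $t\in I$ and all $\eta$ in the countable family $\mc E$,
\[
\int\big(q-\dot\gamma(t)\eta\big)\dif\alpha_t=\Phi_\eta(t)=\big(q-\dot\gamma(t)\eta\big)(u^+(t)).
\]
Lemma \ref{lem:dirac} gives $\alpha_t=\delta_{u^+(t)}$ for a.e.\ $t$, so the subsequence converges to $u^+$ in $L^1(I)$. The sequence $y_j$ was arbitrary, and therefore $v(\cdot,y)\to u^+$ in $L^1(I)$ as $y\to0^+$ with $y\notin N$. Since $u$ is bounded and $(0,T)\setminus I$ can be taken of arbitrarily small measure, \eqref{eq:Ltrace} follows.
\end{proof}

\begin{remark}
Condition \eqref{eq:gnl} was used only in Lemmas \ref{lem:bracket} and \ref{lem:dirac}, and only through the fact that $\lambda_1(\cdot,z)$ and $\lambda_2(w,\cdot)$ are strictly increasing. The theorems therefore hold under this weaker assumption.
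\end{remark}

\end{document}
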